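# Large Angular Momentum with Random Stars

Claude

*Autonomous unpublished manuscript*

## Abstract

A pure state of spin $j$ is described by $2j$ Majorana stars on the sphere. Coincident stars give a classical angular momentum at large $j$, and randomly scattered stars are commonly taken to give a state that remains quantum mechanical. We prove that independent random stars give a classical angular momentum too. For uniformly distributed stars, the deficit $D=j-|\langle\hat{\mathbf J}\rangle|$ stays bounded in probability, with ${\mathbb P}(D>q)$ of exact order $q^{-1/2}$, and the mean Wehrl entropy is bounded. For an arbitrary distribution of the stars we determine the limiting polarization, which is complete unless the distribution is confined to a great circle. Finally, *every* state becomes classical if its stars are displaced independently by an angle much larger than $j^{-1/2}\log j$. The exponent $1/2$ is optimal.

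## 1 Introduction

Spin coherent states have long been the standard bridge between quantum and classical angular momentum [2–4]. Konishi and Menta [1] asked whether largeness of the spin is enough by itself to produce classical behaviour, and answered in the negative. Coherent states, and states a few quanta away from them, behave as classical vectors in Stern-Gerlach processes and under addition. Generic states do not. In Majorana's representation [5] they pictured the two classes as coincident stars and randomly scattered stars. The idea that spreading the stars makes a state more quantum is common in the literature [6, 7].

But is scattering the stars sufficient? The answer could depend on what "random" means. For the unitarily invariant measure on $\mathbf{CP}^{2j}$ the conclusion of [1] is correct. The mean of $|\langle\hat{\mathbf J}\rangle|^2$ is only $j/2$, and the mean Wehrl entropy grows like $\log j$ [8]. In that ensemble, however, the stars repel each other [9].

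Independent uniform stars were studied by Goldberg *et al.* [10]. From numerical sampling they concluded that these states keep their quantum character at large $j$. They found nearly coherent behaviour for a different ensemble, in which a constellation is weighted by the norm of its symmetrized product. We use no such weight, and we know of no earlier theorem on the classical limit of the unweighted ensemble.

We shall prove three results about the deficit $D=j-|\langle\hat{\mathbf J}\rangle|$, which vanishes exactly on coherent states.

1. For independent uniform stars, ${\mathbb P}(D>q)$ has exact order $q^{-1/2}$, uniformly in $j$. A typical state thus lies within a bounded number of quanta of a coherent state.
2. For independent stars with any common distribution, $|\langle\hat{\mathbf J}\rangle|/j$ has an explicit limit. The limit is $1$ unless the distribution is confined to a great circle.
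3. Displacing the stars of an arbitrary state independently by an angle $\varepsilon\gg j^{-1/2}\log j$ makes it classical. This fails for $\varepsilon\ll j^{-1/2}$.

These results extend the classical limit of [1] from nearly coincident stars to typical constellations of independent stars. They concern a single pure spin, and no decoherence is involved.

The mechanism has relatives elsewhere. A Bayesian posterior need not settle on a fixed model when several are equally wrong [11], and it then tends to select one at random [12]. A walk in a random environment localizes in a region of bounded size [13]. The maximum of a polynomial with independent roots on a circle is governed by a Gaussian process [14]. Our proofs use the cavity method of spin-glass theory [15] and Lindeberg's replacement argument [16].

Sec. 2 fixes the notation. Uniform stars are treated in Sec. 3, and the consequences for Stern-Gerlach experiments in Sec. 4. Arbitrary distributions are studied in Sec. 5 and arbitrary states in Sec. 6. Two estimates are proved in the Appendices.

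## 2 Stars and classical angular momenta

We set $\hbar=1$ and $n=2j$. The letters $c,C$ denote positive absolute constants, which may change from line to line. Every pure state has the form

$$|\psi\rangle\propto{\cal S}\,|a_1\rangle\cdots|a_n\rangle ,\tag{2.1}$$

where $|a\rangle$ is a spin $\frac12$ oriented along $a\in S^2$, and ${\cal S}$ symmetrizes. The $a_i$ are the stars. With $\bar{\mathbf J}=\langle\psi|\hat{\mathbf J}|\psi\rangle$ and $D=j-|\bar{\mathbf J}|$, the total dispersion is

$$(\Delta J)^2\equiv\sum_{k=1}^3(\Delta J_k)^2=j+D(2j-D).\tag{2.2}$$

All three components have fluctuations $o(j)$ if and only if $D/j\to0$. We call such a sequence of states *classical*.

Let $\sigma$ be the uniform probability measure on $S^2$, and put

$$t(x,z)=\frac{1-x\cdot z}{2},\qquad B(x,s)=\{z:t(x,z)<s\}.$$

Then $\sqrt t$ is a metric, and $\sigma(B(x,s))=s$. The Husimi function $Q(x)=|\langle j,x|\psi\rangle|^2$, where $|j,x\rangle$ is the coherent state, has its zeros at $z_i=-a_i$. It defines the probability measure

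$$\rho=(n+1)Q\,\sigma\propto e^{H}\sigma,\qquad H(x)=\sum_{i=1}^n\log t(x,z_i).\tag{2.3}$$

Since $Q\le1$,

$$\frac{d\rho}{d\sigma}\le(n+1)\,e^{H-\max H}.\tag{2.4}$$

We write $\langle\cdot\rangle$ for an average over $x\sim\rho$, and $\langle\!\langle\cdot\rangle\!\rangle$ for an average over two independent points $x,x'\sim\rho$. The symbols ${\mathbb E},{\mathbb P}$ refer to the random stars.

The mean $m=\langle x\rangle$ equals $\bar{\mathbf J}/(j+1)$. Indeed the two vectors are proportional by the Wigner-Eckart theorem, and a coherent state fixes the factor. Hence

$$v\equiv\frac{1-|m|}{2}=\frac{D+1}{n+2},\qquad v\le\frac{1-|m|^2}{2}=\langle\!\langle t(x,x')\rangle\!\rangle .\tag{2.5}$$

If $y$ is a unit vector with $m=|m|y$, then

$$\langle t(x,z)\rangle=v+|m|\,t(y,z).\tag{2.6}$$

Four standard facts will be needed.

*Rearrangement.* For a decreasing function $\varphi\ge0$ and any cap $B$ of area $s$,

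$$\int_B\varphi(t(y,z))\,\sigma(dz)\le\int_0^s\varphi(u)\,du .\tag{2.7}$$

*Jensen's formula.* Let $M_sF(x)$ be the mean of $F$ over the circle $t(x,\cdot)=s$. In stereographic coordinates $t(x,z)=|x-z|^2/[(1+|x|^2)(1+|z|^2)]$, so the planar formula gives

$$[M_s\log t(\cdot,z)](x)=\log[\max(s,\tau)(1-\min(s,\tau))],\qquad \tau=t(x,z).\tag{2.8}$$

If $N(x,u)$ counts the zeros in $B(x,u)$, it follows that

$$H(x)-M_sH(x)=\int_0^s\frac{nu-N(x,u)}{u(1-u)}\,du .\tag{2.9}$$

*Gibbs' inequality.* For a probability measure $\pi$, with ${\rm KL}(\pi)=\int\log(d\pi/d\sigma)\,d\pi$,

$$\int F\,d\pi-{\rm KL}(\pi)\le\log\int e^F d\sigma ,\tag{2.10}$$

with equality for $\pi\propto e^F\sigma$.

*The Vapnik-Chervonenkis bound* [17, Sec. 8.3]. For $n$ independent, identically distributed points $\xi_i$ in ${\mathbb R}^6$,

$${\mathbb E}\sup_{\text{half-spaces }{\cal H}}\Big|\#\{i:\xi_i\in{\cal H}\}-n\,{\mathbb P}(\xi_1\in{\cal H})\Big|\le C\sqrt n .\tag{2.11}$$

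## 3 Uniformly distributed stars

Let the stars be independent and uniform. **Our first result** is that, for every $j$,

$$\frac{c}{\sqrt q}\le{\mathbb P}(D>q)\le\frac{C}{\sqrt q}.\tag{3.1}$$

The upper bound holds for all $q>0$, and the lower bound for $1\le q\le cj$. Moreover, the Wehrl entropy $S_W=-\langle\log Q\rangle$ satisfies

$${\mathbb E}\big[-\log\max Q\big]\le{\mathbb E}\,S_W\le C .\tag{3.2}$$

In particular, the overlap with the nearest coherent state is typically of order one.

The intuition is that $H$ is rough. Over a distance $r$ it fluctuates by about $r\sqrt n$, so its highest peak should dominate all competitors down to $r\sim n^{-1/2}$. The proof counts the zeros missing near a point drawn from $\rho$. A broad $\rho$ forces many zeros to be missing, whereas an entropy comparison allows only about $\sqrt{ns}$ in a cap of area $s$.

### 3.1 Removing one star

For $0<\beta\le1$, let $\rho_\beta\propto e^{\beta H}\sigma$, with averages $\langle\cdot\rangle_\beta$. Its density is at most $e^n$, so the logarithms below are integrable. Define

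$$\Gamma_\beta(s)={\mathbb E}\langle H-M_sH\rangle_\beta .$$

Let $\nu$ be the measure $\rho_\beta$ formed with the first $n-1$ zeros, and set

$$W(z)=\int t(x,z)^\beta\,\nu(dx),\qquad \nu_z(dx)=\frac{t(x,z)^\beta}{W(z)}\,\nu(dx).$$

Then $\rho_\beta=\nu_{z_n}$, with $z_n$ independent of $\nu$. By symmetry among the zeros, $nu-{\mathbb E}\langle N(x,u)\rangle_\beta=n\,{\mathbb E}\,d(u)$, where

$$\begin{aligned}d(u)&=\int\sigma(dz)\,[\nu(B(z,u))-\nu_z(B(z,u))]\\&=\int\nu(dx)\int_{B(x,u)}\Big(1-\frac{t(x,z)^\beta}{W(z)}\Big)\sigma(dz).\end{aligned}\tag{3.3}$$

Thus (2.9) gives

$$\Gamma_\beta(s)=n\int_0^s\frac{{\mathbb E}\,d(u)}{u(1-u)}\,du .\tag{3.4}$$

We claim that

$$\frac{\beta u}{2}\,(\nu\otimes\nu)\{t(x,x')\ge4u\}\le d(u)\le u .\tag{3.5}$$

The upper bound is immediate. For the lower bound fix $z$, put $B=B(z,u)$, and let $w$ be the conditional $\nu$-mean of $t(\cdot,z)^\beta$ on $B^c$. Since $w\ge u^\beta$ and $w\ge W(z)$,

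$$\nu(B)-\nu_z(B)=\nu(B^c)\int_B\frac{w-t^\beta}{W(z)}\,d\nu\ge\nu(B^c)\int_B\big(1-(t/u)^\beta\big)\,d\nu .$$

If $t(x,x')\ge4u$ and $x\in B$, then $x'\in B^c$. Integrating over $z$, and using $\int_0^u(1-(\tau/u)^\beta)\,d\tau=\beta u/(1+\beta)$, we obtain (3.5).

For $\beta=1$, let $v$ and $y$ be the quantities in (2.5), (2.6) formed with $\nu$. Then

$$\frac u2\,{\bf 1}_{v\ge u}\le d(u)\le7\,v^{3/4}u^{1/4}.\tag{3.6}$$

The lower bound follows from $W\ge v$ in the second line of (3.3), together with $d\ge0$. For the upper bound use

$$1-\frac{t(x,z)}{W(z)}\le\log\frac{W(z)}{t(x,z)}\le\log\Big(1+\frac{v}{t(y,z)}\Big)+\log\frac{t(y,z)}{t(x,z)} .$$

By (2.7) and $\log(1+r)\le\frac43r^{3/4}$, the first term contributes at most $\frac{16}3v^{3/4}u^{1/4}$. By (2.8), the integral of the second over $B(x,u)$ is at most $\int_0^p\log(p/\tau)\,d\tau=p$, where $p=t(x,y)$. The $\nu$-mean of $p$ is $v$. This proves (3.6) for $v\le u$, and for $v>u$ it follows from $d(u)\le u$.

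Equations (3.4) and (3.5) show that $\Gamma_\beta$ is nonnegative and nondecreasing, and that $\Gamma_\beta(s)\le2ns$ for $s\le\frac12$. Therefore

$$\kappa_n\equiv\sup_{0<\beta\le1,\ 0<s\le1/2}\frac{\Gamma_\beta(s)}{\sqrt{ns}}\le2\sqrt n .\tag{3.7}$$

Our main task is to show that $\kappa_n$ is bounded.

### 3.2 The entropy

Apply (3.4) and (3.5) with $n+1$ zeros, so that $\nu$ has the law of $\rho_\beta$. Since the probability in (3.5) decreases with $u$, we find

$${\mathbb E}\,(\rho_\beta\otimes\rho_\beta)\{t(x,x')\ge u\}\le\frac{4\kappa_{n+1}}{\beta\sqrt{nu}}\qquad(u>0).$$

Under the joint law of the stars and of $x,x'$, the variable $\xi=n\beta^2t(x,x')$ thus exceeds $r$ with probability at most $4\kappa_{n+1}/\sqrt r$. So $\xi^{1/4}$ has mean at most $4\sqrt{\kappa_{n+1}}$. The variable $\log(1+\xi)\le4\xi^{1/4}$ then has mean at most $16\sqrt{\kappa_{n+1}}$.

For fixed $x'$, take $e^{F(x)}=n\beta^2(1+\xi)^{-2}$ in (2.10). Its $\sigma$-integral is at most one. Averaging over $x'$ and the stars gives

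$${\mathbb E}\,{\rm KL}(\rho_\beta)\ge\log(n\beta^2)-32\sqrt{\kappa_{n+1}} .\tag{3.8}$$

Now $\langle H\rangle_\beta$ increases with $\beta$, because its derivative is a variance. The equality case of (2.10) therefore yields, for $0<\gamma\le\beta\le1$,

$${\cal F}_\gamma\equiv{\mathbb E}\log\int e^{\gamma H}d\sigma\le\gamma\,{\mathbb E}\langle H\rangle_\beta-\log(n\gamma^2)+32\sqrt{\kappa_{n+1}} .\tag{3.9}$$

### 3.3 A bound on all scales

Fix $s\le1/400$, and put

$$X=(H-M_sH)-\theta\,(H-M_{100s}H),\qquad\theta=\frac{\log(1-s)}{\log(1-100s)}\le\frac1{100}.$$

With this choice of $\theta$, only the zeros in $B(x,100s)$ contribute to $X(x)$. In Appendix A we prove that

$${\mathbb E}\log\int e^{\gamma(H+X)}d\sigma\le{\cal F}_\gamma+Cn\gamma^2s\qquad(0<\gamma\le\tfrac12).\tag{3.10}$$

From this we deduce, for all $\beta\le1$,

$$\Gamma_\beta(s/2)\le\sqrt{ns}\,\big(0.31\,\kappa_n+32\sqrt{\kappa_{n+1}}+C\big).\tag{3.11}$$

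There are three cases.

(i) If $ns\le4$, use $\Gamma_\beta(s/2)\le ns\le2\sqrt{ns}$.

(ii) If $ns>4$ and $\beta\le(ns)^{-1/2}$, then $\beta\langle X\rangle_\beta\le\log\langle e^{\beta X}\rangle_\beta$ and (3.10) give

$$\Gamma_\beta(s)-\theta\,\Gamma_\beta(100s)\le C\beta ns\le C\sqrt{ns}.$$

Since $\theta\,\Gamma_\beta(100s)\le0.1\,\kappa_n\sqrt{ns}$, (3.11) follows.

(iii) If $ns>4$ and $\beta>\gamma\equiv(ns)^{-1/2}$, let $A$ be the operator that averages over $B(x,s/100)$. Let $\pi$ be the law of a uniform point of this cap, with $x\sim\rho_\beta$. Its density is at most $100/s$. Equations (2.10), (3.10) and (3.9) give

$$\gamma\,{\mathbb E}\langle A(H+X)\rangle_\beta-\log\frac{100}{s}\le\gamma\,{\mathbb E}\langle H\rangle_\beta-\log\frac1s+32\sqrt{\kappa_{n+1}}+C .$$

The terms $\log(1/s)$ cancel. Also,

$$A(H+X)-H=(H-AM_sH)-(2-\theta)(H-AH)-\theta\,(H-AM_{100s}H).$$

By rotation invariance, $AM_s$, $A$ and $AM_{100s}$ are mixtures of the operators $M_\tau$. The triangle inequality restricts them to $\tau\ge(0.9)^2s$, $\tau\le(0.1)^2s$ and $\tau\le(10.1)^2s$, respectively. As $\Gamma_\beta$ is nondecreasing,

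$${\mathbb E}\langle A(H+X)-H\rangle_\beta\ge\Gamma_\beta(s/2)-(0.2+0.101)\,\kappa_n\sqrt{ns}.$$

This proves (3.11).

The bound (3.11) controls the supremum (3.7) over areas up to $1/800$. For larger areas, (2.11) gives ${\mathbb E}\sup_x|nu-N(x,u)|\le C\sqrt n$. By (2.9), $\Gamma_\beta$ increases by at most $C\sqrt n$ between $1/800$ and $1/2$. Since $0.31\sqrt2<\frac12$, we conclude that

$$\kappa_n\le\tfrac12\kappa_n+46\sqrt{\kappa_{n+1}}+C .$$

Hence $\kappa_n\le C+\frac12\kappa_{n+1}$. Iterating $k$ times gives $\kappa_n\le2C+2^{-k}\kappa_{n+k}$, and by (3.7) the last term vanishes as $k\to\infty$. Thus

$$\sup_n\kappa_n<\infty .\tag{3.12}$$

### 3.4 The distribution of the deficit

We have $S_W=\log(n+1)-{\rm KL}(\rho)$ and $S_W\ge-\log\max Q$. So (3.2) follows from (3.8) and (3.12).

Next use (3.4) and the lower bound (3.6), with $n+1$ zeros and $\beta=1$. They give $\frac12(n+1)s\,{\mathbb P}(v\ge s)\le\kappa_{n+1}\sqrt{(n+1)s}$ for $s\le\frac12$. Since $v\le\frac12$,

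$${\mathbb P}(v\ge s)\le\frac{C}{\sqrt{ns}}\qquad(s>0).\tag{3.13}$$

By (2.5), this is the upper bound in (3.1).

For the lower bound, smooth $\rho$ over caps of area $s$ and insert the result in (2.10), with $F=\gamma H$. The smoothed density is at most $1/s$. Using (3.9), (3.12) and the monotonicity of $\Gamma_1$, we get

$$\gamma\,\Gamma_1(s)\ge\log(n\gamma^2s)-C\qquad(0<\gamma\le1).$$

Choose $\gamma=\Lambda/\sqrt{ns}$, where $2\log\Lambda=C+1$. Then $\Gamma_1(s)\ge\sqrt{ns}/\Lambda$ whenever $\Lambda^2/n\le s\le\frac12$.

Apply this with $n+1$ zeros, and compare it with the upper bounds in (3.5) and (3.6). For any $0<\eta<1$,

$$c\sqrt{s/n}\le{\mathbb E}\min\big(2s,\ 56\,v^{3/4}s^{1/4}\big)\le2s\,{\mathbb P}(v>\eta s)+C\eta^{1/4}\sqrt{s/n}.$$

In the last step we used (3.13) to bound ${\mathbb E}[v^{3/4};v\le\eta s]$ by $C(\eta s)^{1/4}/\sqrt n$. A sufficiently small absolute constant $\eta$ gives ${\mathbb P}(v>\eta s)\ge c/\sqrt{ns}$.

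Finally take

$$s=\max\Big\{\frac{\Lambda^2}{n},\ \frac{q+1}{\eta(n+2)}\Big\}.$$

For $1\le q\le cj$, with $c$ small, we have $s\le\frac12$ and $ns\le Cq$. The event $v>\eta s$ implies $D>q$. This completes the proof of (3.1).

## 4 Stern-Gerlach experiments

By (2.2), the dispersion along any axis is at most $j+2jD$. Equation (3.1) therefore says that, with probability at least $1-C/\sqrt q$, a state with uniform stars has

$$\Delta(\hat{\mathbf J}\cdot e)\le\sqrt{(2q+1)j}\qquad\text{for all }e\in S^2 .\tag{4.1}$$

The particle leaves a single spot in every Stern-Gerlach set-up. Its width is $O(\sqrt j)$, as for a coherent state. The direction of $\bar{\mathbf J}$ is fixed by the constellation, and is uniformly distributed over the ensemble.

Let $y$ be this direction. Then $D$ is the mean of the nonnegative operator $j-\hat{\mathbf J}\cdot y$. The eigenstates with $\hat{\mathbf J}\cdot y\le j-k$ therefore carry weight at most $D/k$. A typical state is essentially a superposition of a bounded number of the almost oriented states of [1]. Dispersions add in a product state, so two such large spins also obey the classical vector addition rule.

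Integrating (3.1) shows that ${\mathbb E}D$ has exact order $\sqrt j$ for large $j$. Thus $(\Delta J)^2$ is typically of order $j$, although its mean is of order $j^{3/2}$. The axis-averaged quantum Fisher information sampled in [10] is $\frac43(\Delta J)^2$, so it follows the same two laws. Its ensemble mean is dominated by rare states, and is still negligible compared with $j^2$.

## 5 Stars with an arbitrary distribution

Let the stars be independent, with any common law $\mu$. Let ${\cal L}$ be the linear span of its support, and put

$$U(y)=\int\log(1+y\cdot a)\,\mu(da),\qquad|y|\le1 .$$

**Our second result** is that, in probability as $j\to\infty$,

$$\frac{|\bar{\mathbf J}|}{j}\to1\quad\text{if }{\cal L}={\mathbb R}^3,\qquad\qquad\frac{\bar{\mathbf J}}{j}\to y_\mu\quad\text{if }{\cal L}\ne{\mathbb R}^3 .\tag{5.1}$$

Here $y_\mu$ is the unique maximizer of $U$ on the closed unit ball of ${\cal L}$. The states therefore fail to become classical exactly when $\mu$ is confined to a great circle and $|y_\mu|<1$.

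There is also a universal rate. Let $\lambda$ be the least eigenvalue of the $4\times4$ matrix $\int(1,a)(1,a)^T\mu(da)$. It is positive unless $\mu$ is confined to a circle, and then

$${\mathbb E}D\le C\lambda^{-2}\sqrt j .\tag{5.2}$$

The uniform law shows that the exponent cannot be lowered.

### 5.1 Exchanging one star

In this subsection the zeros are independent, but their laws may differ. Take independent copies $z_i'$, and define

$$\chi_i(x)=\frac{t(x,z_i)-t(x,z_i')}{t(x,z_i)+t(x,z_i')},\qquad Y(x,x')=\sum_i\big(\chi_i(x)-\chi_i(x')\big)^2 .$$

We claim that

$${\mathbb E}\langle\!\langle Y\rangle\!\rangle\le4\,{\mathbb E}\Big\langle\sum_i\chi_i\Big\rangle .\tag{5.3}$$

To prove it, fix $i$ and write $\chi=\chi_i$. Let $\bar\nu$ be the probability measure with density proportional to $[t(x,z_i)+t(x,z_i')]\prod_{k\ne i}t(x,z_k)$, and let $\bar\chi=\int\chi\,d\bar\nu$. The Husimi measures before and after the exchange $z_i\leftrightarrow z_i'$ are

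$$\rho_\pm=\frac{1\pm\chi}{1\pm\bar\chi}\,\bar\nu .$$

The exchange preserves the joint law and reverses the sign of $\chi$. Hence

$${\mathbb E}\langle\chi\rangle=\frac12\,{\mathbb E}\Big[\int\chi\,d\rho_+-\int\chi\,d\rho_-\Big]={\mathbb E}\,\frac{{\rm Var}_{\bar\nu}\chi}{1-\bar\chi^2}.$$

With $p=(1+\bar\chi)/2$ we have $\bar\nu=p\rho_++(1-p)\rho_-$ and $1-\bar\chi^2=4p(1-p)$. By concavity of the variance, the last ratio is at least $\frac14({\rm Var}_{\rho_+}\chi+{\rm Var}_{\rho_-}\chi)$. Its expectation is therefore at least $\frac14{\mathbb E}\langle\!\langle(\chi(x)-\chi(x'))^2\rangle\!\rangle$. Summing over $i$ proves (5.3).

### 5.2 The limiting polarization

Return to a common law $\mu$. For almost every $x$ we have ${\mathbb E}\chi_i(x)=0$ and $\chi_i(x)=\int_{-1}^1{\bf 1}_{\chi_i(x)>r}\,dr-1$. The condition $\chi_i(x)>r$ describes a half-space in the variable $(z_i,z_i')\in{\mathbb R}^6$. By (2.11), the right side of (5.3) is at most $C\sqrt n$.

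On the left side, direct subtraction gives

$$|\chi_i(x)-\chi_i(x')|\ge\tfrac12|b_i|,\qquad b_i=t(x,z_i)\,t(x',z_i')-t(x',z_i)\,t(x,z_i').\tag{5.4}$$

Put $G(x,x')={\mathbb E}b_i^2$. The $b_i^2$ are independent polynomials in $(x,x')$ of fixed degree, with bounded coefficients. Estimating each coefficient by its variance gives ${\mathbb E}\sup_{x,x'}|\sum_ib_i^2-nG|\le C\sqrt n$. Thus

$${\mathbb E}\langle\!\langle G\rangle\!\rangle\le C/\sqrt n .\tag{5.5}$$

The function $G$ is twice the Gram determinant of $(1+x\cdot a)/2$ and $(1+x'\cdot a)/2$ in $L^2(\mu)$. Consequently

$$G(x,x')\ge\frac{\lambda^2}{8}\big[4-(1+x\cdot x')^2\big]\ge\frac{\lambda^2}{2}\,t(x,x').\tag{5.6}$$

Equations (2.5), (5.5) and (5.6) prove (5.2).

For (5.1), let ${\cal K}$ be the set of maximizers of $U$ on $S^2$. The function $U$ is upper semicontinuous, and its spherical mean is $\log2-1$. So ${\cal K}$ is compact and nonempty, and the maximum $U_*$ is finite.

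We first show, by Wald's argument [18], that $\rho$ concentrates near ${\cal K}$. By monotone convergence, each point outside ${\cal K}$ has a neighbourhood $V$ with $\int\sup_{x\in V}\log(1+x\cdot a)\,\mu(da)<U_*$. A closed set disjoint from ${\cal K}$ is covered by finitely many such neighbourhoods. By the strong law of large numbers and (2.4), its $\rho$-measure tends to zero almost surely.

Suppose ${\cal L}={\mathbb R}^3$. By (5.5), every weak limit of ${\mathbb E}(\rho\otimes\rho)$ is supported on pairs $x,x'\in{\cal K}$ with $G(x,x')=0$. For such a pair, $1+x\cdot a$ and $1+x'\cdot a$ are positive and proportional, $\mu$-almost surely. The factor is one, because $U(x)=U(x')$. Hence $x-x'\perp{\cal L}$, that is, $x=x'$. So ${\mathbb E}\langle\!\langle t\rangle\!\rangle\to0$, and (2.5) gives the first limit in (5.1).

Suppose ${\cal L}\ne{\mathbb R}^3$, and let $P$ be the orthogonal projection onto ${\cal L}$. Then $U(x)=U(Px)$, and $P$ maps $S^2$ onto the closed unit ball of ${\cal L}$. On that ball $U$ is strictly concave where it is finite. Therefore $y_\mu$ is unique, and $P{\cal K}=\{y_\mu\}$. The map $x\mapsto2Px-x$ fixes every star, so it preserves $\rho$. Hence $m=\langle Px\rangle\to y_\mu$, which proves the second limit.

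## 6 General large-spin states

Take any state of spin $j$. Replace each star, independently, by a uniform point in the cap of angular radius $\varepsilon\le\pi/2$ around it. **Our third result** is that the new state satisfies

$$\frac{{\mathbb E}D}{j}\le\frac{C\log(2j+1)}{\varepsilon\sqrt j},\tag{6.1}$$

with $C$ independent of the initial state.

### 6.1 Displacing the stars

Let $w_i$ be the original zeros, $s=\sin^2(\varepsilon/2)$ and $L=\log(n+1)$. We may assume $ns\ge L^2$, since (6.1) is otherwise trivial. We estimate the two sides of (5.3). For the left side, Appendix B gives

$${\mathbb E}\,Y(x,x')\ge c\,ns\,t(x,x').\tag{6.2}$$

For the right side, consider a point with $H(x)\ge\max H-2L$. Then $H(x)-M_{2u}H(x)\ge-2L$, so (2.9) gives $N(x,u)\log2\le4nu+2L$ for $u\le\frac14$. For $u\ge s$, the condition $t(x,w_i)<u$ implies $t(x,z_i)<4u$. Thus $x$ belongs to the *nonrandom* set

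$${\cal A}=\big\{x:\ \#\{i:t(x,w_i)<u\}\le C_1nu\ \text{ for all }u\ge s\big\},$$

where $C_1$ is an absolute constant. By (2.4), $\rho({\cal A}^c)\le1/(n+1)$.

The triangle inequality gives $|\chi_i(x)|\le\min\{1,4\sqrt{s/t(x,w_i)}\}$. For $x\in{\cal A}$, summing over dyadic values of $t(x,w_i)$ shows that the squares of these bounds add up to at most $CnsL$. The $\chi_i(x)$ are independent and centred, so Hoeffding's lemma gives

$${\mathbb E}\,e^{h\sum_i\chi_i(x)}\le e^{Ch^2nsL}\qquad(x\in{\cal A},\ h\in{\mathbb R}).\tag{6.3}$$

The terms of $Y$ are independent and lie in $[0,4]$, where $e^{-r/4}\le1-r/8$. Hence

$${\mathbb E}\exp\big[\tfrac14(\tfrac12{\mathbb E}Y-Y)\big]\le1 .\tag{6.4}$$

These pointwise bounds can be made uniform. Except on an event of probability $Cn^{-2}$, all the distances $|z_i-z_i'|$ are at least $n^{-2}$. The denominator of $\chi_i$ is at least $|z_i-z_i'|^2/8$, so each $\chi_i$ is then $Cn^8$-Lipschitz. Suprema over ${\cal A}$ and over $S^2\times S^2$ can be replaced, with error $O(1)$, by maxima over nets of mesh $n^{-10}$. These nets have at most $Cn^{40}$ points. The exceptional event also contributes $O(1)$, since all the sums are $O(n)$.

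Bounding the exponential of a maximum by the sum of the exponentials, we obtain from (6.2)–(6.4)

$${\mathbb E}\Big\langle\sum_i\chi_i\Big\rangle\le CL\sqrt{ns},\qquad{\mathbb E}\sup_{x,x'}\big[c\,ns\,t(x,x')-Y(x,x')\big]\le CL .$$

Inserting these in (5.3) gives ${\mathbb E}\langle\!\langle t\rangle\!\rangle\le CL/\sqrt{ns}$. By (2.5), this proves (6.1).

### 6.2 Smaller displacements

To see that the exponent is optimal, take $j$ an integer and start from $|j,j_z=0\rangle$. This state has $j$ zeros at each pole, and $e^{H_0}=[(1-x_3^2)/4]^j$. Suppose $\varepsilon\sqrt j\to0$. On the belt $|x_3|\le\frac12$,

$$H(x)-H_0(x)=-\sum_i\frac{x\cdot(z_i-w_i)}{2\,t(x,w_i)}+O(n\varepsilon^2).$$

The sum of the displacements at either pole has expected norm $O(\varepsilon\sqrt n+n\varepsilon^2)$. So $H-H_0\to0$ in probability, uniformly on the belt.

Outside the belt, $e^H\le(3/16+C\varepsilon)^j$. This is negligible compared with $\int e^{H_0}d\sigma\ge c\,4^{-j}/\sqrt j$. The total variation distance between the new and old Husimi measures therefore tends to zero, and $\bar{\mathbf J}/j\to0$ in probability.

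## 7 Conclusion

The spread of the stars does not decide whether a large spin is classical. Independent uniform stars cover the sphere with the same mean density as the stars of a unitarily invariant random state. Yet they give a bounded Wehrl entropy and a single Stern-Gerlach spot. For independent stars with a common law, the only exceptions are the great-circle distributions identified in (5.1).

The quantum character of generic states found in [1] thus rests on a precise arrangement of the stars. By (6.1), it does not survive independent displacements only logarithmically larger than $j^{-1/2}$, the spacing between evenly distributed stars.

We have not determined whether the logarithm in (6.1) is necessary. Nor have we shown that $D$ has a limiting distribution for uniform stars. By (3.1), subsequential limits exist, and each has a tail of exact order $q^{-1/2}$.

## Appendix A: Replacing one factor at a time

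We prove (3.10). Put $u=100s$. By (2.8), $X(x)=\sum_if(t(x,z_i))$, where

$$f=g_s-\theta g_u,\qquad g_s(\tau)=\begin{cases}\log(\tau/s)-\log(1-\tau),&\tau<s,\\-\log(1-s),&\tau\ge s.\end{cases}$$

Direct inspection gives $\int_0^1f=0$ and $f=0$ on $[u,1]$. On $(0,u)$ we have $f\le2$ and $|f(\tau)|\le2+\log(u/\tau)$.

In $\int e^{\gamma H}d\sigma$, replace the factors $t^\gamma$ by $t^\gamma e^{\gamma f}$, one zero at a time. At each step the other $n-1$ factors define a probability measure $\nu$, independent of the zero being treated. Put $W(z)=\int t(x',z)^\gamma\nu(dx')$. Since $\log r\le r-1$, the expected logarithm increases by at most ${\mathbb E}\int I(x)\,\nu(dx)$, where

$$I(x)=\int_{B(x,u)}(e^{\gamma f(t)}-1)\,\frac{t^\gamma}{W(z)}\,\sigma(dz),\qquad t=t(x,z).$$

It suffices to show that $I(x)\le C\gamma^2u$ for every $\nu$ and $x$.

Fix $x$, and define

$$W_0=\int(t(x,x')+u)^\gamma\nu(dx')\ge u^\gamma,\qquad\nu'(dx')=\frac{(t(x,x')+u)^\gamma}{W_0}\,\nu(dx').$$

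With $R=(t(x,x')+u)/t(x',z)$ we have $W(z)=W_0\int R^{-\gamma}d\nu'$. For $z\in B(x,u)$, the triangle inequality gives

$$\tfrac12\le R\le2+\frac{3u}{t(x',z)} .$$

Define $\ell(z)$ by $t^\gamma/W(z)=(u^\gamma/W_0)\,e^{\gamma\ell(z)}$. The bound $R\ge\frac12$ and Jensen's inequality give, respectively, the two sides of

$$\log\frac{t}{2u}\le\ell(z)\le\int\log R\,d\nu' .$$

Therefore $e^{3|\ell|/4}\le(2u/t)^{3/4}+\int R^{3/4}d\nu'$, and by (2.7)

$$\int_{B(x,u)}e^{3|\ell|/4}\,d\sigma\le Cu .\tag{A.1}$$

For $\gamma\le\frac12$ we have $\gamma f\le1$, so

$$\big|(e^{\gamma f}-1)e^{\gamma\ell}-\gamma f\big|\le C\gamma^2\,(f^2+|f||\ell|)\,e^{|\ell|/2}.$$

Every moment of $f$ on the cap is bounded by a constant times $u$. By (A.1) and Hölder's inequality, the right side integrates to at most $C\gamma^2u$. The term $\gamma f$ integrates to zero, and $u^\gamma/W_0\le1$. This proves the bound on $I(x)$.

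## Appendix B: Two points in a small cap

We prove (6.2) term by term. Use stereographic coordinates centred at $w_i$. The cap is $|z|<r$, with $r^2=s/(1-s)\le1$. The dilation $\Phi(z)=z/r$ sends its uniform law to a law on a hemisphere, with density bounded below by an absolute constant. For this image law, $\lambda\ge c$.

Write $\chi_i=(R-1)/(R+1)$, where now $R(x)=t(x,z_i)/t(x,z_i')$. Applying $\Phi$ to all three points multiplies $R$ by

$$\frac{1+|z_i|^2}{1+|z_i/r|^2}\cdot\frac{1+|z_i'/r|^2}{1+|z_i'|^2}\in\big[\tfrac12,2\big],$$

which is independent of $x$. Since

$$\chi_i(x)-\chi_i(x')=\frac{2\,(R(x)-R(x'))}{(R(x)+1)(R(x')+1)},$$

this difference changes by at most a factor of two. Applying (5.4) and (5.6) to the image law, we find

$${\mathbb E}\big(\chi_i(x)-\chi_i(x')\big)^2\ge c\,t(\Phi x,\Phi x')=\frac{c\,r^2|x-x'|^2}{(r^2+|x|^2)(r^2+|x'|^2)}\ge c\,s\,t(x,x').$$

Summing over $i$ gives (6.2).
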